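\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{Local minima of the diameter on the sphere\\ through projective quadrangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A subset of the 2-sphere is \emph{minimal} if it is a local minimum of the diameter in the Hausdorff metric. Katz began the study of these sets in 1989 and described their structure when the diameter is below $2\pi/3$. We classify them for all diameters below $\pi$. They correspond bijectively to the non-bipartite quadrangulations of the projective plane that are critical for the vector chromatic number. Each of them is the unique optimal vector coloring of its diameter graph, and spans a strongly self-dual polyhedron in the sense of Lov\'asz.

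The main ingredient is that the stress matrix of a critical configuration is always positive semidefinite. This also expresses every critical value of the diameter through a vector chromatic number.
\end{abstract}

\section{Introduction}

The \emph{diameter} of a closed subset $X$ of the unit sphere $\Sp\subset\R^3$, denoted by $\diam X$, is the largest geodesic distance between two of its points. If $X$ is finite, the pairs attaining it are the edges of the \emph{diameter graph} $G(X)$. Throughout, we assume that $0<\diam X<\pi$. A subset of Euclidean space can always be shrunk, but on the sphere there are sets whose diameter cannot be reduced by any small deformation. In this paper we determine all of them.

In 1989, Katz \cite{Katz89} started the study of the following question:
\begin{quote}
Which subsets of $\Sp$ are local minima of the diameter with respect to the Hausdorff metric?
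\end{quote}
Such sets are called \emph{minimal}. A finite set is \emph{extremal} if no infinitesimal motion shortens all its diameters at once, so extremal sets are the critical points of the diameter. They are closely related to the changes in the topology of the neighborhoods of the Kuratowski embedding of the sphere and of its Vietoris--Rips complexes \cite{Katz91,LMO,MW}.

On the circle, the minimal sets are the regular polygons with an odd number of vertices. Their analogues were introduced by Lov\'asz \cite{Lov83}. A polyhedron inscribed in $\Sp$ is \emph{strongly self-dual} (or \emph{anti-self-polar}) if it is circumscribed about a concentric sphere and there is a bijection sending each vertex to a facet orthogonal to it. Katz proved that an extremal set of diameter less than $2\pi/3$ is minimal and spans a strongly self-dual polyhedron (see \cite[Lemma 3.3, Theorem 3.5 and Proposition 4.5]{KMW}).

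Both assertions fail from $2\pi/3$ on, as three equally spaced points of a great circle show; see also the antiprism in \cite[Remark 4.6]{KMW}. Katz, M\'emoli and Wang \cite{KMW} proved that there are finitely many extremal sets below any diameter smaller than $2\pi/3$, and found configurations with up to ten points by a numerical gradient flow. Horv\'ath and Prok \cite{HP} listed the strongly self-dual polyhedra with at most eight vertices. To our knowledge, no structure theorem for minimal sets was available beyond $2\pi/3$, and no description of their diameter graphs was available in any range.

Our answer is stated in terms of vector colorings \cite{KMS}. Let $Q$ be a graph with at least one edge. Let $t$ be the largest number for which there are unit vectors $p_x$, $x\in V(Q)$, in some Euclidean space, with $\ip{p_x}{p_y}\le -t$ for every edge $xy$. Such a family of vectors is an \emph{optimal vector coloring}, and $\chi_v(Q)=1+1/t$ is the \emph{vector chromatic number} of $Q$. We say that $Q$ is \emph{vector-critical} if the deletion of any edge decreases $\chi_v$. A \emph{quadrangulation} of a surface is a simple graph that can be embedded in it so that every face is a disk bounded by a 4-cycle.

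\begin{theorem}\label{main}
Let $X\subset\Sp$ be a closed set with $0<\diam X<\pi$. The following statements are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $X$ is minimal.
\item $X$ is finite, and every infinitesimal motion of $X$ that lengthens none of its diameters is a rotation.
\item $X$ is an optimal vector coloring of a vector-critical non-bipartite quadrangulation of the projective plane.
\end{enumerate}
Moreover, $X\mapsto G(X)$ is a bijection from the congruence classes of minimal sets onto the isomorphism classes of the graphs in (iii). The convex hull of a minimal set $X$ is a strongly self-dual polyhedron with inradius $1/(\chi_v(G(X))-1)$.
\end{theorem}

Thus a minimal set can be recovered from its abstract diameter graph by solving one semidefinite program. The formula for the diameter holds for all extremal sets (Theorem \ref{formula}), and there are minimal sets with diameter arbitrarily close to $\pi$ (Proposition \ref{family}).

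Our approach starts from the planarity of the bipartite double cover of a diameter graph, which Swanepoel \cite{Swa} used for V\'azsonyi's problem; for the resulting projective quadrangulations see also Dam\'asdi \cite{Dam}. We then apply results on Colin de Verdi\`ere matrices \cite{vdH,Izm,Lov01,LS} to this double cover. The deduction of uniqueness from a semidefinite stress matrix is Connelly's method \cite{Con}, which was applied to vector colorings in \cite{GRRSV}. Winter \cite{Win} used the matrices of \cite{Izm} in other rigidity problems.

Section \ref{prelim} contains what we need about stresses, spherical nets and Colin de Verdi\`ere matrices. In Section \ref{keysec} we show that stress matrices are positive semidefinite. Section \ref{mainsec} contains the proof of Theorem \ref{main} and a family of examples. We close with some consequences and questions.

\section{Preliminaries}\label{prelim}

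\subsection{Stresses}

Let $X\subset\Sp$ consist of $n$ points. Put $D=\diam X$ and $r=-\cos D$, and let $E$ be the edge set of $G(X)$. Thus $\ip xy\ge -r$ for all $x,y\in X$, with equality exactly when $xy\in E$.

A \emph{field} $q$ assigns to each $x\in X$ a vector $q_x\perp x$. It is a \emph{rotation} if $q_x=v\times x$ for a fixed $v$. The rotations form a space of dimension 3, and a rotation vanishing at two points of $X$ is zero. For $xy\in E$ let
\[
R_{xy}(q)=\ip{q_x}{y}+\ip{x}{q_y}.
\]
The field $q$ is \emph{admissible} if $R_e(q)\ge0$ for all $e\in E$, that is, if it lengthens no diameter to first order. We say that $X$ is \emph{locked} if every admissible field is a rotation. This is condition (ii) of Theorem \ref{main}.

A weight vector $\omega\in\R^E$ is \emph{in equilibrium} at $x$ if
\begin{equation}\label{eq}
\sum_{y:\,xy\in E}\omega_{xy}\,(y+rx)=0.
\end{equation}
The weight vectors in equilibrium at every point form the orthogonal complement of the image of the linear map $R=(R_e)_{e\in E}$. A \emph{stress} is such a vector that is nonnegative and nonzero. By Gordan's theorem, $X$ is extremal if and only if it has a stress (cf.\ \cite[Corollary 4.1]{MW}). We write $V(\omega)$ for the set of ends of the edges of positive weight, and $w_x=\sum_y\omega_{xy}$. A stress is \emph{elementary} if its support is minimal under inclusion. Every stress is a sum of elementary ones.

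If $X$ has a stress, then $0<r<1$. Indeed, summing \eqref{eq} over $x$ gives $\sum w_xx=0$, and so $0=|\sum w_xx|^2>-r(\sum w_x)^2$.

For a real or vector valued function $g$ on $X$ we define
\[
\Omega_\omega(g)=\sum_{xy\in E}\omega_{xy}\bigl(r|g_x|^2+r|g_y|^2+2\ip{g_x}{g_y}\bigr).
\]
The next lemma is a version of the second-order test of Connelly and Whiteley \cite{CW}.

\begin{lemma}\label{loosen}
Let $U\subseteq X$, and let $E_U$ be the set of edges with an end in $U$. Let $q$ be an admissible field vanishing outside $U$. Suppose that $\Omega_\omega(q)>0$ for every nonzero $\omega\ge0$ that is supported on $E_U$ and in equilibrium at the points of $U$. Then there are arbitrarily small displacements of the points of $U$ after which every pair in $E_U$ is at distance less than $D$.
\end{lemma}

\begin{proof}
Let $s$ be a field vanishing outside $U$, and let $x'$ be the unit vector in the direction of $x+\varepsilon q_x+\varepsilon^2s_x$. For $xy\in E_U$ we have
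\[
\ip{x'}{y'}+r=\varepsilon R_{xy}(q)+\varepsilon^2\Bigl(R_{xy}(s)+\ip{q_x}{q_y}+\tfrac r2|q_x|^2+\tfrac r2|q_y|^2\Bigr)+O(\varepsilon^3).
\]
By the theorem of the alternative for strict linear inequalities, the hypothesis says that $s$ can be chosen so that all the coefficients of $\varepsilon^2$ are positive. It remains to take $\varepsilon>0$ small.
\end{proof}

\subsection{Spherical nets}

Let $G$ be a graph on a finite set $X\subset\Sp$ with $X\cap(-X)=\emptyset$, and suppose that $\ip xy=-r$ for all its edges. Put $\rho=\arccos r$. The \emph{net} $N(G)$ has vertex set $X\cup(-X)$. For each edge $xy$ it contains the two geodesic arcs $[x,-y]$ and $[-x,y]$, both of length $\rho$. The net is \emph{plane} if two arcs can meet only in a common endpoint.

We give both arcs the weight of the edge $xy$, and we extend fields and functions to $-X$ so that they are odd. A field is then admissible if and only if it shortens no arc to first order, and \eqref{eq} becomes
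\begin{equation}\label{eqnet}
\sum_{z'\sim z}\omega_{zz'}\,(z'-rz)=0 .
\end{equation}

\begin{lemma}\label{plane}
The net of $G(X)$ is plane. In particular, $|E|\le 2n-2$.
\end{lemma}

\begin{proof}
Write $d$ for the geodesic distance. Every point of $X$ is at distance at least $\rho=\pi-D$ from every point of $-X$. Let $z$ lie on two arcs $[b,c]$ and $[b',c']$, with $b,b'\in X$. Then
\[
2\rho\le d(b,c')+d(b',c)\le d(b,z)+d(z,c')+d(b',z)+d(z,c)=2\rho .
\]
Hence $d(z,b)=d(z,b')$ and $d(z,c)=d(z,c')$, and the paths $bzc'$ and $b'zc$ are geodesic. If $z$ is interior to $[b,c]$, it follows that the two arcs coincide. Otherwise $z$ is a common endpoint. So the net is a simple bipartite plane graph with $2n$ vertices, and $2|E|\le 4n-4$.
\end{proof}

The following criterion goes back to Roth and Whiteley \cite{RW}.

\begin{lemma}\label{criterion}
$X$ is locked if and only if $|E|=2n-2$ and the weight vectors in equilibrium form a line spanned by a strictly positive vector.
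\end{lemma}

\begin{proof}
Being locked means that $R$ has rank $2n-3$ and that its image contains no nonzero nonnegative vector. By Stiemke's theorem, the second condition holds if and only if there is a strictly positive stress. The two conditions force $|E|\ge2n-2$, and Lemma \ref{plane} gives equality. The converse is the same count.
\end{proof}

We also need the classical correspondence of Maxwell between stresses and polytopes.

\begin{lemma}\label{maxwell}
Let $N$ be a plane net without isolated vertices, with positive weights satisfying \eqref{eqnet}. Then the arcs of $N$ cover exactly the unit outer normals of the edges of a convex polytope $Z$. An edge of $Z$ normal to an arc of weight $\omega$ has length $\omega\sin\rho$. One of the following holds.
\begin{enumerate}[label=(\alph*)]
\item $N$ is a great circle.
\item $N$ is a union of at least two great circles through a common pair of antipodal points.
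\item $\dim Z=3$. The vertices of $N$ of degree at least 3 are the facet normals of $Z$, and the other vertices subdivide the normal arcs of its edges. Each closed face of $N$ is a convex polygon contained in an open hemisphere, with angles less than $\pi$ at the vertices of degree at least 3.
\end{enumerate}
\end{lemma}

\begin{proof}
Assign a vector $a_f$ to each face $f$ as follows. When we cross an arc $zz'$, we add $\pm\omega_{zz'}\,z\times z'$, choosing the sign so that this vector points to the side we enter. Around a vertex $z$ the increments add up to $\pm z\times\sum\omega_{zz'}z'=0$, so the $a_f$ are well defined up to a common translation. The function equal to $\ip{a_f}{\cdot}$ on the cone over $f$ is continuous. Along a generic line its slope increases at each break, so it is convex. It is therefore the support function of $Z=\conv\{a_f\}$, and it fails to be locally linear exactly over $N$. Since $N=-N$, the three cases are $\dim Z=1,2,3$.
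\end{proof}

\begin{lemma}\label{rhombi}
Let $0<r<1$. Suppose that $G$ has $n$ vertices, $2n-2$ edges and minimum degree at least 3, and that $N(G)$ is plane and has positive weights satisfying \eqref{eqnet}. Then
\[
\conv X=\{u\in\R^3:\ip ux\ge-r\text{ for all }x\in X\},
\]
and this is a strongly self-dual polyhedron with inradius $r$. Moreover, $G=G(X)$, the graph $G$ is a non-bipartite quadrangulation of the projective plane, and no point can be added to $X$ without increasing its diameter.
\end{lemma}

\begin{proof}
In cases (a) and (b) of Lemma \ref{maxwell} there are vertices of degree 2, so we are in case (c). The net is bipartite, with $2n$ vertices and $4n-4$ arcs, so all its faces are convex rhombi. By identifying antipodal points we obtain a quadrangulation of the projective plane. It is not bipartite, because its bipartite double cover $N(G)$ is connected.

For $x\in X$, let $F_x$ be the convex hull of the neighbors of $x$ in $G$. It is a polygon in the plane $\ip ux=-r$. It contains $-rx$ in its relative interior, since the angles of the net at $-x$ are less than $\pi$. Cutting each rhombus along the diagonal with ends in $X$, we see that the cones over the polygons $F_x$ tile $\R^3$.

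Define $\gamma(u)=-\ip ux/r$ on the cone over $F_x$. The wall between the cones over $F_x$ and $F_{x'}$ lies in $(x-x')^\perp$, and the first cone is on the side where $-\ip ux>-\ip u{x'}$. So $\gamma$ is continuous and strictly convex across every wall. It follows that $\gamma(u)=\max_x(-\ip ux/r)$, and that $\{\gamma\le1\}$ is a polyhedron whose facets are the polygons $F_x$. This proves the formula and the strong self-duality. It also shows that $\ip xy\ge-r$ for $x,y\in X$, with equality only for the edges of $G$. The last assertion follows from $\Sp\cap\conv X=X$.
\end{proof}

\subsection{Colin de Verdi\`ere matrices}

We will use two known results. The quadratic form in the first one is minus the Hessian of the volume of $Z$ as a function of its support numbers.

\begin{theorem}[Lov\'asz \cite{Lov01}, Izmestiev \cite{Izm}]\label{izm}
Let $Z$ be a 3-dimensional convex polytope with unit outer facet normals $u_i$. If the facets $i$ and $j$ share an edge, let $\ell_{ij}$ be its length and let $\theta_{ij}$ be the angle between $u_i$ and $u_j$. Then the quadratic form
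\[
B(g)=\sum_{ij}\frac{\ell_{ij}}{\sin\theta_{ij}}\bigl((g_i^2+g_j^2)\cos\theta_{ij}-2g_ig_j\bigr)
\]
has exactly one negative eigenvalue. Its kernel consists of the vectors $g_i=\ip a{u_i}$ with $a\in\R^3$.
\end{theorem}

\begin{theorem}[van der Holst \cite{vdH}, Lov\'asz and Schrijver \cite{LS}]\label{ls}
Let $M$ be a symmetric matrix indexed by the vertices of a 3-connected planar graph. Suppose that its off-diagonal entries are negative on the edges and zero elsewhere, and that it has exactly one negative eigenvalue. Then $\dim\ker M\le3$. If $a,b,c$ is a basis of $\ker M$, then the vectors $(a_i,b_i,c_i)$ are nonzero, and their normalizations, joined by shortest geodesics, give an embedding of the graph in $\Sp$.
\end{theorem}

\section{The Key Lemma}\label{keysec}

Both the uniqueness of minimal sets and the instability of all other extremal sets will come from the following fact.

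\begin{lemma}\label{key}
Let $\omega$ be a stress of a finite set $X\subset\Sp$. Then $\Omega_\omega$ is positive semidefinite. If $\omega$ is elementary and $\Omega_\omega(g)=0$, then $g$ agrees on $V(\omega)$ with a linear function on $\R^3$.
\end{lemma}

We begin with some properties of an elementary stress $\omega$. Let $N$ be the net of its support, without isolated vertices.

{\bf [P1]} If $g$ is extended to an odd function, then
\[
2\,\Omega_\omega(g)=\widehat\Omega(g),\qquad\text{where}\quad \widehat\Omega(g)=\sum_{zz'\in N}\omega_{zz'}\bigl(rg_z^2+rg_{z'}^2-2g_zg_{z'}\bigr).
\]

{\bf [P2]} Case (b) of Lemma \ref{maxwell} does not occur, since constant weights on one of the great circles would form a stress with smaller support. We call $\omega$ \emph{circular} in case (a) and \emph{polyhedral} in case (c).

{\bf [P3]} Suppose that $\omega$ is polyhedral. Let $z_0,\dots,z_k$ be the vertices along the normal arc of an edge of $Z$, so that $\theta=k\rho<\pi$. The $k$ arcs between them have a common weight $\omega_0$. Write $g=\lambda+\mu$ on this path, where $\lambda$ is the restriction of a linear function and $\mu_0=\mu_k=0$. Since $\lambda_{i-1}+\lambda_{i+1}=2r\lambda_i$, the contribution of the path to $\widehat\Omega(g)$ is
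\[
\frac{\omega_0\sin\rho}{\sin\theta}\bigl((g_0^2+g_k^2)\cos\theta-2g_0g_k\bigr)
+2\omega_0\Bigl(r\sum_i\mu_i^2-\sum_i\mu_i\mu_{i+1}\Bigr).
\]
The second term is positive definite in $\mu$. Indeed, its eigenvalues are $2\omega_0(\cos\rho-\cos(j\pi/k))$ for $1\le j<k$, and $\rho<\pi/k$.

{\bf [P4]} Let $S$ be a symmetric $3\times3$ matrix with $\ip{Sx}{x}=0$ for $x\in V(\omega)$ and $\ip{Sx}{y}=0$ whenever $\omega_{xy}>0$. Then $S$ vanishes as a bilinear form on the span of $V(\omega)$. In the circular case this is clear, because the two ends of an edge form a basis of the span. In the polyhedral case, a vertex $x$ of degree at least 3 spans $\R^3$ together with its neighbors, so $Sx=0$. These vertices are, up to sign, the facet normals of $Z$, and hence they span $\R^3$.

\begin{proof}[Proof of Lemma \ref{key}]
Since $\Omega_\omega$ is linear in $\omega$, we may assume that $\omega$ is elementary.

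{\bf Case 1)} $\omega$ is circular. Then $N$ is a regular $2j$-gon with $\rho=\pi/j$, and its arcs have a common weight $\omega_0$. The odd functions are spanned by the Fourier modes of odd frequency $s$. The corresponding eigenvalue of $\widehat\Omega$ is $2\omega_0(\cos(\pi/j)-\cos(s\pi/j))\ge0$. It vanishes only for $s\equiv\pm1 \pmod{2j}$, and these modes span the linear functions.

{\bf Case 2)} $\omega$ is polyhedral. By [P3] and Lemma \ref{maxwell}, $\widehat\Omega(g)$ is the sum of $B(g)$, for the polytope $Z$, and of a positive definite form in the variables $\mu$. The form $B$ is invariant under the antipodal map, so even and odd functions are $B$-orthogonal. The constant function is even and $B(1)<0$. By Theorem \ref{izm}, $B$ is therefore positive semidefinite on odd functions, and among them it vanishes only on the linear ones. Hence $\widehat\Omega(g)\ge0$ for odd $g$. Equality requires that $g$ be linear on the facet normals and that all $\mu$ vanish, and then $g$ is linear on all vertices of $N$.
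\end{proof}

\subsection{Extremal sets as vector colorings}

\begin{theorem}\label{formula}
Let $X\subset\Sp$ be extremal, and let $H$ be a subgraph of $G(X)$ containing the support of a stress $\omega$. Then $X$ is an optimal vector coloring of $H$. In particular,
\[
\cos(\diam X)=-\frac1{\chi_v(G(X))-1}.
\]
If $\omega$ is elementary and polyhedral, then every optimal vector coloring of $H$ agrees on $V(\omega)$ with a linear isometric embedding of $\R^3$.
\end{theorem}

\begin{proof}
Let $p_x$ be unit vectors with $\ip{p_x}{p_y}\le-t$ on the edges of $H$. By Lemma \ref{key},
\[
0\le\Omega_\omega(p)=2\sum_{xy}\omega_{xy}\bigl(r+\ip{p_x}{p_y}\bigr)\le2(r-t)\sum_{xy}\omega_{xy}.
\]
So $t\le r$, and $X$ attains $t=r$. If $p$ is optimal, then $\Omega_\omega(p)=0$ and $\ip{p_x}{p_y}=-r$ on the support of $\omega$. For elementary $\omega$, Lemma \ref{key} gives a linear map $A$ with $p_x=Ax$ on $V(\omega)$. In the polyhedral case, [P4] applied to $S=A^TA-I$ gives $A^TA=I$.
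\end{proof}

\begin{lemma}\label{trivial}
Let $\omega$ be an elementary stress, and let $q$ be an admissible field with $\Omega_\omega(q)=0$. Then $q$ agrees on $V(\omega)$ with a rotation.
\end{lemma}

\begin{proof}
We have $\sum\omega_eR_e(q)=0$, so $R_e(q)=0$ on the support of $\omega$. By Lemma \ref{key}, $q_x=Ax$ on $V(\omega)$ for some matrix $A$. By [P4], $A+A^T$ vanishes as a bilinear form on the span of $V(\omega)$. The restriction of $A$ to this span therefore extends to a skew-symmetric matrix.
\end{proof}

\section{Main Results}\label{mainsec}

We first show that the minimal sets are the locked ones. We then realize the vector-critical quadrangulations, which completes the classification.

\subsection{Minimal sets and locked sets}

\begin{lemma}\label{lockedlemma}
Let $X$ be locked. Then the conclusions of Lemma \ref{rhombi} hold for $G(X)$. Moreover, $G(X)$ is vector-critical, and $X$ is its only optimal vector coloring up to isometry.
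\end{lemma}

\begin{proof}
By Lemma \ref{criterion}, there are $2n-2$ edges, so $n\ge4$, and there is a strictly positive stress $\omega$, which is unique up to scaling. Suppose that a point $x$ has degree at most 2. Then there is a nonzero admissible field supported on $x$. This is not a rotation, a contradiction. So Lemma \ref{rhombi} applies. The stress $\omega$ is elementary and polyhedral, and Theorem \ref{formula} gives the uniqueness.

The image of $R$ is the hyperplane $\omega^\perp$. Hence, for each edge $e$, there is a field $q$ with $R_{e'}(q)<0$ for all $e'\ne e$. A small motion along $q$ shows that $\chi_v(G(X)-e)<1+1/r=\chi_v(G(X))$.
\end{proof}

\begin{theorem}\label{minlocked}
A closed set $X\subset\Sp$ with $0<\diam X<\pi$ is minimal if and only if it is finite and locked.
\end{theorem}

\begin{proof}
(\emph{Sufficiency}) Let $X$ be locked. By compactness, there is $c>0$ such that $\min_eR_e(q)\le-c|q|$ for every field $q$ orthogonal to the rotations. A set close to $X$ contains a point $x'$ close to each $x\in X$. After a small rotation we can write $x'=(x+q_x)/|x+q_x|$, where $q$ is small and orthogonal to the rotations. For some edge $xy$ we then have $\ip{x'}{y'}\le-r-c|q|+O(|q|^2)\le-r$. So $X$ is minimal.

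(\emph{Necessity}) Suppose first that $X$ is minimal and has $n$ points. Choose an open neighborhood of $X$ in $(\Sp)^n$ in which the points stay distinct, the diameter is at least $D$, and the non-edges of $G(X)$ stay at distance less than $D$. In this neighborhood, choose a configuration $Y$ of diameter $D$ with as few edges as possible. Let $V\subseteq Y$ be the set of its non-isolated points. All fields and stresses below refer to $V$. We shall prove that $V$ is locked.

\begin{itemize}
\item[\textbf{[a]}] \emph{Let $\emptyset\neq U\subseteq V$, and let $q$ be an admissible field vanishing outside $U$. Then there is a nonzero $\omega\ge0$, supported on $E_U$ and in equilibrium at the points of $U$, with $\Omega_\omega(q)\le0$.}

Otherwise Lemma \ref{loosen} would give a configuration close to $Y$ with smaller diameter, or with the same diameter and fewer edges.

\item[\textbf{[b]}] \emph{There is an elementary stress $\omega^*$ such that every admissible field agrees with a rotation on $V(\omega^*)$.}

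Let $q$ be admissible. By [a] with $U=V$, there is a stress $\omega$ with $\Omega_\omega(q)\le0$. In particular $0<r<1$. By Lemmas \ref{key} and \ref{trivial}, $q$ agrees with a rotation on the vertices of each elementary summand of $\omega$. For each elementary support, the fields with this property form a linear subspace. These finitely many subspaces cover the convex cone of admissible fields, so one of them contains it.
\end{itemize}

Let $N^*$ be the net of the support of $\omega^*$. Suppose that $V$ is not locked. By subtracting a rotation, we obtain a nonzero admissible field $q$ that vanishes on $V(\omega^*)$. Let $U=\{x:q_x\ne0\}$, and let $\omega$ be given by [a].

\begin{itemize}
\item[\textbf{[c]}] \emph{The net $N^*$ is a great circle $C$. The net of $G(V)$ contains a second great circle $C'$, which meets $C$ in two vertices $\pm v$. On $C'$ we have $q_z=\beta\,v\times z$ with $\beta\ne0$.}

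Consider the components $K$ of the graph formed on $U\cup(-U)$ by the arcs with $\omega>0$. We keep only those components that are incident with at least one such arc. By Lemma \ref{plane}, each $K$ lies in an open face of $N^*$, and its neighbors lie in the closure of this face. Choose a linear function $h=\ip a\cdot$ that is positive on the open face. If $\omega^*$ is polyhedral, choose it to be positive on the closed face.

By \eqref{eqnet}, $rw_z=\sum_{z'}\omega_{zz'}h_{z'}/h_z$ for $z\in K$. The arcs incident with $K$ therefore contribute to $2\Omega_\omega(q)$ the amount
\[
\sum_{z,z'\in K}\omega_{zz'}\,h_zh_{z'}\Bigl|\frac{q_z}{h_z}-\frac{q_{z'}}{h_{z'}}\Bigr|^2+\sum_{z\in K,\ z'\notin K}\omega_{zz'}\,\frac{h_{z'}}{h_z}\,|q_z|^2,
\]
where both sums run over arcs. All terms are nonnegative and $\Omega_\omega(q)\le0$, so all of them vanish.

Fix one component $K$. Some arc of positive weight leaves $K$, since otherwise summing \eqref{eqnet} over $K$ would give $(1-r)\sum w_zh_z=0$. The outer end $z'$ of every such arc satisfies $h_{z'}=0$. So $\omega^*$ is circular, $N^*$ is the great circle $C=\{h=0\}$, and these ends lie on $C$.

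The first sum shows that $q_z=h_zb$ on $K$ for a vector $b\ne0$. Thus $K$ lies on the great circle $C'=\Sp\cap b^\perp$. As $\sum\omega_eR_e(q)=0$, the field $q$ preserves the length of each arc of positive weight to first order. Hence the outer ends $z'$ are also orthogonal to $b$. By equilibrium, each vertex of $K$ has arcs of positive weight in both directions along $C'$. These arcs cover a half of $C'$ with ends $\pm v\in C$, and their antipodes cover the other half. On $C'$, the field $\ip az\,b$ is a nonzero multiple of $v\times z$.

\item[\textbf{[d]}] \emph{Some admissible field does not agree with a rotation on $C$.}

Replacing $v$ by $-v$ if necessary, we assume that $\beta<0$. Let $\theta$ be the longitude about the axis $v$, increasing in the direction of $v\times z$. Let $\Lambda=\{0\le\theta\le\theta_1\}$, with $\theta_1<\pi$, be a lune whose side $\theta=0$ lies on $C$ and whose side $\theta=\theta_1$ lies on $C'$. Define
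\[
\tilde q_z=q_z-\beta\,\frac{\theta(z)}{\theta_1}\,v\times z\qquad(z\in\Lambda).
\]
Extend $\tilde q$ to $-\Lambda$ as an odd field, and by zero elsewhere. It vanishes on $C\cup C'$. Every arc lies in one of the four closed lunes bounded by $C\cup C'$. The added term turns about $v$ with a speed that increases with $\theta$. So it strictly lengthens each arc of $\Lambda$ that is not on a meridian, and it preserves the others. Thus $\tilde q$ is admissible.

Let $z_0\ne\pm v$ be a vertex on the side $\theta=0$. Let $\sigma$ be the odd field that equals $v\times z_0$ at $z_0$ and vanishes outside $\{\pm z_0\}$. It shortens only the arcs from $\pm z_0$ into the interior of $\pm\Lambda$, and these are strictly lengthened by $\tilde q$. So $\tilde q+\varepsilon\sigma$ is admissible for small $\varepsilon>0$. On $C$ it is nonzero exactly at $\pm z_0$. Since $C$ has at least six vertices, it does not agree with a rotation there.
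\end{itemize}

Claim [d] contradicts [b], so $V$ is locked. By Lemma \ref{lockedlemma}, no point can be added to $V$, and hence $Y=V$. Every edge of $G(Y)$ is an edge of $G(X)$, so $X$ is an optimal vector coloring of $G(Y)$. By Lemma \ref{lockedlemma} again, $X$ is congruent to $Y$. Therefore $X$ is locked.

Finally, let $X$ be any closed minimal set. A sufficiently dense finite subset $X'\subseteq X$ containing a pair at distance $D$ is also minimal, and hence locked. No point can be added to $X'$, so $X=X'$.
\end{proof}

\subsection{Realizing quadrangulations}

\begin{theorem}\label{realize}
Every vector-critical non-bipartite quadrangulation $Q$ of the projective plane is the diameter graph of a locked set.
\end{theorem}

\begin{proof}
By Euler's formula, $Q$ has $n$ vertices and $2n-2$ edges. All faces are even and $Q$ is not bipartite, so a cycle is non-contractible if and only if it is odd. In particular, any two odd cycles meet, and the lift $\widehat Q$ of $Q$ to the sphere is its bipartite double cover.

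\begin{itemize}
\item[\textbf{[a]}] \emph{$\widehat Q$ is 3-connected.}

A 4-cycle of $Q$ bounds a disk, and the subgraph in this disk is bipartite. Send each vertex inside the disk to a vertex of the 4-cycle in the same class. This is a homomorphism from $Q$ to the subgraph obtained by deleting the interior of the disk, so that subgraph has the same value of $\chi_v$. By criticality, the disk is a face. Hence every 4-cycle of $\widehat Q$ bounds a face.

Suppose that two faces of $\widehat Q$ share two vertices of the same class. Since $\widehat Q$ is not a 4-cycle, these vertices have at least three common neighbors. The three 4-cycles of the resulting $K_{2,3}$ all bound faces, so $\widehat Q=K_{2,3}$. This is impossible, as $\widehat Q$ has an even number of vertices. Thus two faces meet in at most a vertex or an edge, which implies 3-connectivity \cite[Section 5.5]{MT}.

\item[\textbf{[b]}] \emph{Let $p$ be an optimal vector coloring, and write $\chi_v(Q)=1+1/r$. Then $\ip{p_x}{p_y}=-r$ on all edges. There are strictly positive weights $\omega$ such that $p$ satisfies \eqref{eq} and $\Omega_\omega$ is positive semidefinite.}

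The Gram matrix of $p$ solves a semidefinite program that is strictly feasible. Duality gives a nonzero $\omega\ge0$ on the edges and numbers $\lambda_x$ with the following properties. The matrix with diagonal entries $\lambda_x$ and off-diagonal entries $\omega_{xy}$ is positive semidefinite and annihilates $p$, and $\ip{p_x}{p_y}=-r$ whenever $\omega_{xy}>0$. Taking the inner product of $\lambda_xp_x+\sum_y\omega_{xy}p_y=0$ with $p_x$ gives $\lambda_x=rw_x$. So this is the matrix of $\Omega_\omega$. The inequality in the proof of Theorem \ref{formula} shows that the support of $\omega$ has vector chromatic number $1+1/r$. By criticality, the support is all of $Q$. Note that $0<r<1$, because $Q$ is not bipartite.

\item[\textbf{[c]}] \emph{Let $M$ be the matrix on $\widehat Q$ with diagonal entries $rw_z$ and entries $-\omega_{zz'}$ on the edges. Then $M$ has exactly one negative eigenvalue.}

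On odd functions, $M$ acts as the matrix of $\Omega_\omega$, which is positive semidefinite. On even functions, it acts as the matrix $M^+$ on $Q$ with diagonal entries $rw_x$ and off-diagonal entries $-\omega_{xy}$. The form of $M^+$ is negative on the constants.

Suppose that the second smallest eigenvalue $\mu$ of $M^+$ is negative, and let $g$ be a corresponding eigenvector. By the Perron--Frobenius theorem, $g$ takes both signs. The disjoint sets $\{g>0\}$ and $\{g<0\}$ cannot both contain an odd cycle, so we may assume that $\{g>0\}$ induces a bipartite graph. The function $g^+=\max(g,0)$ satisfies $\ip{M^+g^+}{g^+}\le\mu|g^+|^2<0$. Changing the sign of $g^+$ on one class of this bipartite graph gives a function on which $\Omega_\omega$ takes the same negative value, a contradiction.

\item[\textbf{[d]}] \emph{The vectors $p_x$ span a space of dimension at least 3.}

Otherwise $p$ would be a homomorphism to the graph on a circle that joins the points with inner product $-r$. That graph has maximum degree 2, so $Q$ would be 3-colorable. But Youngs \cite{You} proved that every non-bipartite quadrangulation of the projective plane has chromatic number 4.
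\end{itemize}

Send the two lifts of $x$ to $p_x$ and $-p_x$, according to their class in $\widehat Q$. The coordinates of this map lie in $\ker M$. By [a], [c], [d] and Theorem \ref{ls}, the vectors $p_x$ span a space of dimension exactly 3, and the map gives an embedding of $\widehat Q$ in its unit sphere. In other words, $Q$ is a graph on $X=\{p_x\}$ whose net is plane. By Lemma \ref{rhombi}, $G(X)=Q$.

Suppose that some weight vector in equilibrium is not a multiple of $\omega$. Then a combination of the two is a stress vanishing on some edge $e$. Theorem \ref{formula} gives $\chi_v(Q-e)=\chi_v(Q)$, a contradiction. So $X$ is locked, by Lemma \ref{criterion}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The equivalence of (i) and (ii) is Theorem \ref{minlocked}. Lemma \ref{lockedlemma} shows that (ii) implies (iii). It also shows that a locked set is determined up to congruence by its diameter graph, and that it spans a strongly self-dual polyhedron with inradius $r$. By Theorem \ref{formula}, $r=1/(\chi_v(G(X))-1)$.

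By Theorem \ref{realize}, every graph in (iii) is the diameter graph of a locked set. By Lemma \ref{lockedlemma}, all its optimal vector colorings are congruent to this set. Hence (iii) implies (ii), and $X\mapsto G(X)$ is a bijection. \hfill$\square$

\subsection{Minimal sets of large diameter}

The following examples are among the layered polyhedra constructed by Lov\'asz \cite{Lov83}. What we add is their minimality.

\begin{proposition}\label{family}
For every $k\ge1$ there is a sequence of pairwise non-congruent minimal sets whose diameters tend to $2k\pi/(2k+1)$.
\end{proposition}

\begin{proof}
Let $m$ be large and odd, and put $\eta=\pi/m$. We look for colatitudes $0=\varphi_0<\varphi_1<\dots<\varphi_{2k+1}=\pi$ with $\varphi_j+\varphi_{2k+1-j}=\pi$ and
\[
\cos\varphi_j\cos\varphi_{j+1}+\cos\eta\,\sin\varphi_j\sin\varphi_{j+1}=\cos\varphi_1\qquad(1\le j\le k).
\]
For $\eta=0$ there is the nondegenerate solution $\varphi_j=j\pi/(2k+1)$. The implicit function theorem gives a solution that differs from it by $O(m^{-2})$.

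Let \emph{ring} $j$ consist of the points with colatitude $\varphi_j$ and longitudes $(2l+j)\eta$, $l\in\mathbb Z$. Rings $0$ and $2k+1$ are the poles. Join each pole to all points of the adjacent ring. In the other pairs of consecutive rings, join the points whose longitudes differ by $\eta$. This is a plane net with $\rho=\varphi_1$, for the set $X$ formed by the even rings. It has minimum degree at least 3, and its graph has $2|X|-2$ edges.

We now compute the weights in equilibrium. At a vertex of ring $j$, where $2\le j\le k$, let $u_W,u_E$ be the weights of the arcs to the northwest and northeast. Let $d_W,d_E$ be those of the arcs to the southwest and southeast. Let $a_j$ and $b_j$ be the angles that the northern and the southern arcs make with the meridian; both are $O(1/m)$. Equilibrium means
\[
d_E+d_W=A_j(u_W+u_E),\qquad d_E-d_W=B_j(u_W-u_E),
\]
where $A_j=\cos a_j/\cos b_j$ and, by the law of sines, $B_j=\sin\varphi_{j-1}/\sin\varphi_{j+1}$. These coefficients converge to positive limits, with error $O(m^{-2})$. At a vertex of ring 1, both southern weights are the same positive multiple of the northern one. So all weights are determined by those at the north pole.

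By rotational symmetry, the complexified space of weights in equilibrium is spanned by solutions with weights $e^{i\nu\theta}$ at the north pole. Here $\theta$ is the longitude, $\nu$ is even and $|\nu|<m$. The choice $\nu=0$ gives a strictly positive stress. By Lemmas \ref{criterion} and \ref{rhombi} and by complex conjugation, it suffices to exclude $0<\nu<m$ for infinitely many $m$.

Put $\xi=\nu\eta$. Consider an arc from ring $j$ to ring $j+1$, where $1\le j\le k$, and let $\theta$ be the mean of the longitudes of its ends. Its weight is $\kappa_je^{i\nu\theta}$ if it goes east and $\overline{\kappa_j}e^{i\nu\theta}$ if it goes west. Up to a positive factor,
\[
\kappa_1=e^{-i\xi/2},\qquad \kappa_j=e^{-i\xi/2}\,T_j\bigl(e^{-i\xi/2}\kappa_{j-1}\bigr),\qquad\text{where } T_j(s+it)=A_js+iB_jt .
\]
Antipodal arcs have equal weights. Between rings $k$ and $k+1$ this says that $\kappa_k$ is real.

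Regard $\psi_m=-\arg\kappa_k$ as a continuous function of $\xi\in[0,\pi]$, with $\psi_m(0)=0$. The maps $T_j$ preserve orientation, so $\psi_m'\ge1/2$. Moreover, $\psi_m=\psi_\infty+O(m^{-2})$ uniformly, where $\psi_\infty$ is defined with the limiting coefficients. Let $\xi_1,\dots,\xi_L$ be the points of $(0,\pi]$ at which $\psi_\infty\in\pi\mathbb Z$. If $\kappa_k$ is real, then $\nu\pi/m$ is within $O(m^{-2})$ of $0$ or of some $\xi_l$. The first possibility is excluded for large $m$. The second means that $m\xi_l/\pi$ is within $O(1/m)$ of an even integer.

By Dirichlet's theorem, there are arbitrarily large integers $t$ for which all the numbers $t\xi_l/\pi$ are as close to integers as we wish. For $m=2t+1$, the number $m\xi_l/\pi$ is then close to $\xi_l/\pi\in(0,1]$ modulo 2. For these $m$ the set $X$ is locked, and hence minimal. It has $km+1$ points, and its diameter $\pi-\varphi_1$ tends to $2k\pi/(2k+1)$.
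\end{proof}

\section{Concluding remarks}

By the uniqueness in Lemma \ref{lockedlemma}, every automorphism of the diameter graph of a minimal set is induced by an isometry of the sphere. Theorem \ref{main} also shows that the number of minimal sets with $n$ points, up to congruence, is at most exponential in $n$, since this is true for planar maps with $4n-4$ edges.

Vector-criticality is a real restriction. Place a regular hexagon $e_0\dots e_5$ on the equator and a hexagon $f_0\dots f_5$ on the same meridians at latitude $\pi/4$. Join $e_i$ to $f_i$ for all $i$, and join the north pole to $f_0,f_2,f_4$. Identifying $e_i$ with $e_{i+3}$ gives a non-bipartite quadrangulation $Q$ of the projective plane with ten vertices and minimum degree 3. The drawing in the hemisphere is bipartite and all its edges have length at most $\pi/3$. Replacing one class by its antipodes shows that $\chi_v(Q)\le3$. Since $Q$ properly contains a triangle, it is not vector-critical. So it is not the diameter graph of a minimal set.

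Theorem \ref{main} classifies the strongly self-dual polyhedra whose vertex sets are minimal. We do not know whether every strongly self-dual polyhedron has this property. It would also be interesting to recognize vector-critical quadrangulations without semidefinite programming. Our proof relies on the planarity of the net, and it says nothing about minimal subsets of spheres of higher dimension.

\end{document}
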